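\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{defi}[teo]{Definition}
\newtheorem*{teoH}{Theorem \ref{thm-heis}}
\newtheorem*{teoG}{Theorem \ref{thm-gl3}}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\kb}{\overline{\mathbf{k}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\B}{\mathcal{B}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Kvar}{K_0(\mathbf{Var}_{\kk})}
\newcommand{\Khat}{\widehat{K_0}(\mathbf{Var}_{\kk})}
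\newcommand{\Kst}{K_0(\mathbf{Stack}_{\kk})}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{A short proof of the triviality of the Ekedahl invariants\\ of the Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Martino proved, with the help of a computer, that the Heisenberg group $H_5$ has trivial Ekedahl invariants, and Scavia extended this to every $H_p$ using Voevodsky motives. We give an elementary proof of a stronger statement: the classifying stack of $H_p$ has the class of a point in the Grothendieck ring of stacks. The proof rests on a single isogeny of tori. We also reprove Martino's theorem on the finite subgroups of $\GL_3(\kk)$.
\end{abstract}

Let $G$ be a finite group and let $V$ be a faithful representation of $G$ over a field $\kk$. In \cite{EkeInv,EkeStack} Ekedahl studied the class $\{\B G\}=\{\GL(V)/G\}/\{\GL(V)\}$ of the classifying stack of $G$, and in particular the equality
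\begin{equation}\label{eq-trivial}
\{\B G\}=1 .
\end{equation}
One can ask for it in the Grothendieck ring of stacks $\Kst$, or only after mapping to the Kontsevich ring $\Khat$.

The question runs parallel to Noether's problem on the rationality of $\kk(V)^G$. In characteristic zero Ekedahl extracted from $\{\B G\}$ a sequence of cohomological invariants $\operatorname{e}_i(G)$, which vanish for $i\neq0$ whenever (\ref{eq-trivial}) holds. He showed that $\operatorname{e}_2(G)$ records the unramified Brauer group, the obstruction to rationality used by Saltman \cite{Saltman} and Bogomolov \cite{Bogomolov}.

The Heisenberg group $H_p$ of order $p^3$ is a natural test case. For its $p$-dimensional representation $V$, Ekedahl obtained the formula $(\LL^p-1)\{\B H_p\}=\{V/H_p\}-1$, where $\LL$ is the class of the affine line \cite[Section 3]{EkeInv}. The main result of Martino's paper \cite[Theorem 4.4]{Martino} is that $\operatorname{e}_i(H_5)=0$ for all $i\neq0$, over $\mathbb{C}$. His proof goes through a recurrence relation for the invariants, a toric resolution of $\PP^4/H_5$ found by computer, and two spectral sequences. He conjectured the same vanishing for every odd prime $p$.

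Scavia \cite{Scavia} proved the conjecture. Using Bondarko's weight structure on Voevodsky motives, he showed that the invariants are trivial when $\B G$ is mixed Tate in the sense of Totaro \cite{Totaro}. He then applied P\u{a}durariu's theorem \cite{Padurariu} that groups of order $p^3$ are mixed Tate. This route does not give the equality (\ref{eq-trivial}).

We prove that equality directly from the defining relations of $\Kst$.

\begin{teoH}
Let $p$ be a prime and let $\kk$ be a field containing a primitive $p$-th root of unity. Then $\{\B H_p\}=1$ in $\Kst$, hence in $\Khat$. In particular, if $\operatorname{char}\kk=0$, the Ekedahl invariants of $H_p$ are trivial.
\end{teoH}

\noindent
Martino's theorem follows by taking $p=5$ and $\kk=\mathbb{C}$. The idea is as follows. The group $H_p$ acts on $\PP^{p-1}$ through a cyclic shift $\sigma$ and a diagonal matrix $\tau$. On the open torus of $\PP^{p-1}$, the quotient by $\tau$ is the map $[x_i]\mapsto[x_{i+1}/x_i]$, so it gives back the same torus with the same action of $\sigma$. On the remaining strata $\tau$ does not affect the class either. We may therefore forget $\tau$, and a cyclic group is left. No cohomology, motives or resolutions are involved, and we neither use nor reprove the recurrence relation.

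The ingredients have precedents. Cutting a monomial representation into coordinate tori is a familiar method; compare \cite{Bergh} and, for groups of order $p^3$, \cite{Padurariu}. Ratios of consecutive coordinates are a standard substitution in Noether's problem for $p$-groups \cite{ChuKang}. Self-isogenies of tori are used in \cite{MartinoScavia} to compute $\{\B G\}$ for certain semidirect products. Our contribution is the direct comparison of the two quotient stacks, neither of which has to be computed stratum by stratum. As far as we know, the equality $\{\B H_p\}=1$ has not been recorded for $p\geq5$.

We also prove the other triviality result of Martino's paper \cite[Theorem 2.4]{Martino}.

\begin{teoG}
Let $\operatorname{char}\kk=0$ and let $G\subset\GL_3(\kk)$ be a finite group of exponent $e$. If $\kk$ contains a primitive $e$-th root of unity, then $\{\B G\}=1$ in $\Kst$, and the Ekedahl invariants of $G$ are trivial.
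\end{teoG}

\noindent
Here the simplification is more modest. We keep Martino's reduction to the surface $\PP^2/G$ and his use of Castelnuovo's theorem. We then observe that it is enough to know that $\{\PP^2/G\}$ is \emph{some} polynomial in $\LL$. This removes the second birational morphism, the count of exceptional curves and the Leray spectral sequences. We include the details needed when $\kk$ is not algebraically closed.

Section \ref{sec-prel} contains the definitions and one lemma. Section \ref{sec-gl3} treats subgroups of $\GL_3(\kk)$, and Section \ref{sec-heis} treats $H_p$. Section \ref{sec-heis} does not depend on Section \ref{sec-gl3}.

\begin{notation}
For a finite group $G$ acting on a quasi-projective variety $X$, we write $X/G$ for the quotient variety and $[X/G]$ for the quotient stack. Thus $\B G=[\operatorname{Spec}\kk/G]$. Stabilizers are indicated by subscripts, and $\PP(V)$ is the space of lines in $V$.
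\end{notation}

\section{Preliminaries}\label{sec-prel}

The ring $\Kst$ is generated by the classes of algebraic $\kk$-stacks of finite type with affine stabilizers. The product is the cartesian one, and the relations are:
\begin{enumerate}
\item $\{\mathcal X\}=\{\mathcal Z\}+\{\mathcal X\setminus\mathcal Z\}$ for a closed substack $\mathcal Z\subset\mathcal X$;
\item $\{\mathcal E\}=\LL^n\{\mathcal X\}$ for a vector bundle $\mathcal E\to\mathcal X$ of rank $n$.
\end{enumerate}
It is obtained from the Grothendieck ring of varieties $\Kvar$ by inverting $\LL$ and all $\LL^n-1$, $n\geq1$ \cite[Theorem 1.2]{EkeStack}. In particular $\{\PP^{n-1}\}=(\LL^n-1)/(\LL-1)$ is invertible. It also follows that $\Kst$ maps to $\Khat$, the completion of $\Kvar[\LL^{-1}]$ with respect to dimension.

Let $L_0(\mathbf{Ab})$ be the Grothendieck group of finitely generated abelian groups under direct sum. In characteristic zero Ekedahl \cite{EkeStack} constructs additive maps $\mathcal H^i\colon\Khat\to L_0(\mathbf{Ab})$ such that $\mathcal H^i(\{X\}\LL^{-m})=\{\operatorname{H}^{i+2m}(X;\ZZ)\}$ for $X$ smooth and proper. For $\kk\neq\mathbb{C}$ the right side is defined through $\ell$-adic cohomology.

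\begin{defi}
The \emph{Ekedahl invariants} of $G$ are the elements $\operatorname{e}_i(G)=\mathcal H^{-i}(\{\B G\})$. They are called \emph{trivial} when they vanish for all $i\neq0$.
\end{defi}

\noindent
A point has cohomology only in degree zero, so (\ref{eq-trivial}) implies that the invariants are trivial.

We shall use three standard facts.
\begin{itemize}
\item[(A)] If a normal subgroup $N\subset G$ acts freely on $X$, then $[X/G]\cong[(X/N)/(G/N)]$.
\item[(B)] If $G$ permutes transitively the pieces of a disjoint union $X=\bigsqcup X_i$, then $[X/G]\cong[X_1/G_{X_1}]$.
\item[(C)] If $\mathcal Y\to\mathcal X$ is a $\Gm^d$-torsor, then $\{\mathcal Y\}=(\LL-1)^d\{\mathcal X\}$.
\end{itemize}
For (C), note that a $\Gm^d$-torsor is a tower of $d$ torsors under $\Gm$, and each of these is a line bundle with its zero section removed.

The next lemma combines Lemma 2.1 and Proposition 2.2 of \cite{Martino}, where Reichstein is credited for the form of the latter. We include the proof.

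\begin{lem}\label{lem-proj}
Let $G\subset\GL(V)$ be finite, with $\dim V=n\geq1$, and let $K\subset G$ be a subgroup consisting of scalars. Then
\[
\{[\PP(V)/(G/K)]\}=\{\PP^{n-1}\}\{\B G\}.
\]
\end{lem}

\begin{proof}
Put $V^\circ=V\setminus\{0\}$. The stack $[V/G]$ is a vector bundle over $\B G$, so
\[
\{[V^\circ/G]\}=(\LL^n-1)\{\B G\}.
\]
The group $K$ acts freely on $V^\circ$, and $V^\circ/K\to\PP(V)$ is a torsor under $\Gm/K\cong\Gm$, whose action commutes with that of $G/K$. By (A) and (C),
\[
\{[V^\circ/G]\}=(\LL-1)\{[\PP(V)/(G/K)]\}.
\]
Compare the two formulas and divide by $\LL-1$.
\end{proof}

\noindent
Taking $n=1$ and $K=G$, we recover a result of Ekedahl \cite[Proposition 3.2]{EkeInv}:
\begin{equation}\label{eq-cyclic}
\{\B G\}=1\quad\text{for every finite subgroup } G\subset\kk^*.
\end{equation}

\section{Finite linear groups in dimension three}\label{sec-gl3}

In this section $\operatorname{char}\kk=0$. We call a finite group $G\subset\GL(V)$ \emph{split} if each of its elements is diagonalizable over $\kk$. The hypothesis of Theorem \ref{thm-gl3} implies this. We write $H$ for the image of $G$ in $\PGL(V)$. Recall that, by L\"uroth's theorem, the quotient of $\PP^1_\kk$ by a finite group is again $\PP^1_\kk$.

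\begin{lem}\label{lem-stab}
Let $G$ be split and let $0\neq W\subsetneq V$ be a subspace. Then $H_W$ acts faithfully on $\Hom(V/W,W)$, as a split group.
\end{lem}

\begin{proof}
An element $g\in G_W$ acts with the eigenvalues $\lambda/\mu\in\kk$, where $\lambda$ and $\mu$ run over its eigenvalues on $W$ and on $V/W$. These ratios all equal $1$ exactly when $g$ is a scalar.
\end{proof}

\begin{pro}\label{pro-gl2}
If $G\subset\GL_2(\kk)$ is split, then $\{\B G\}=1$.
\end{pro}

\begin{proof}
The points of $\PP^1$ with non-trivial stabilizer in $H$ are eigenlines of non-scalar elements, so they form a finite set of $\kk$-points. Each such orbit contributes $\{\B H_x\}=1$ to $\{[\PP^1/H]\}$, by Lemma \ref{lem-stab} and (\ref{eq-cyclic}). Thus $\{[\PP^1/H]\}=\{\PP^1/H\}=\{\PP^1\}$, and Lemma \ref{lem-proj} applies.
\end{proof}

The following is a well-known consequence of the classification of rational surfaces, for which we refer to \cite{Beauville}.

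\begin{lem}\label{lem-surface}
Let $X$ be a smooth projective surface with a $\kk$-point. If $X_{\kb}$ is rational and $\Gal(\kb/\kk)$ acts trivially on $\Pic X_{\kb}$, then $\{X\}\in\ZZ[\LL]\subset\Kvar$.
\end{lem}

\begin{proof}
A $(-1)$-curve on $X_{\kb}$ is the only curve in its class, so it is defined over $\kk$. Contracting it exhibits $X$ as the blow-up of a surface $X'$ at a $\kk$-point. Then $X'$ satisfies the same hypotheses and $\{X\}=\{X'\}+\LL$. So we may assume that $X_{\kb}$ is minimal, hence a plane or a Hirzebruch surface.

Since $X(\kk)\neq\emptyset$, every invariant class in $\Pic X_{\kb}$ comes from a line bundle on $X$. In the first case the class of a line gives $X\cong\PP^2_\kk$. In the second case the classes of a fibre and of a section present $X$ as the projectivization of a rank two vector bundle on $\PP^1_\kk$, so $\{X\}=(\LL+1)^2$.
\end{proof}

\begin{teo}\label{thm-gl3}
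Let $\operatorname{char}\kk=0$ and let $G\subset\GL_3(\kk)$ be a finite group of exponent $e$. If $\kk$ contains a primitive $e$-th root of unity, then $\{\B G\}=1$ in $\Kst$, and the Ekedahl invariants of $G$ are trivial.
\end{teo}

\begin{proof}
By Lemma \ref{lem-proj} we must show that $\{[\PP^2/H]\}=\{\PP^2\}$. The fixed locus of a non-trivial element of $H$ consists of three $\kk$-points, or of a $\kk$-point and a $\kk$-line. Call these lines \emph{mirrors}. Let $S$ be the finite set of $\kk$-points which are isolated fixed points of some element or lie on two mirrors. Then $H$ acts freely on the complement $U$ of $S$ and the mirrors.

\smallskip\noindent\emph{Step 1: $\{[\PP^2/H]\}=\{\PP^2/H\}$.}
By Lemma \ref{lem-stab} and Proposition \ref{pro-gl2}, we have $\{\B\Gamma\}=1$ for every subgroup $\Gamma\subset H$ which preserves a $\kk$-point or a $\kk$-line. By (B), the stack quotient and the ordinary quotient therefore have the same class for $H$ acting on $S$, and for $H_\ell$ acting on $\ell\cap S$ when $\ell$ is a mirror. If $\ell=\PP(W)$, then also $\ell=\PP(\Hom(V/W,W))$, and Lemma \ref{lem-proj} with $K=1$ gives $\{[\ell/H_\ell]\}=\{\PP^1\}=\{\ell/H_\ell\}$. So the two quotients of $\ell\setminus S$ have the same class too. Now add the contributions of $U$, of $S$, and of one $\ell\setminus S$ for each orbit of mirrors.

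\smallskip\noindent\emph{Step 2: it is enough to show that $\{U/H\}\in\ZZ[\LL]$ in $\Kvar$.}
The complement of $U/H$ in $\PP^2/H$ is cut into $\kk$-points and copies of $\PP^1_\kk$ punctured at $\kk$-points. So we would have $\{\PP^2/H\}=f(\LL)$ for some polynomial $f$. Apply the virtual Poincar\'e polynomial, a ring homomorphism $\Kvar\to\ZZ[t]$ sending $\LL$ to $t^2$. The rational cohomology of $\PP^2/H$ is $\operatorname{H}^*(\PP^2)^H=\operatorname{H}^*(\PP^2)$. Hence $f(t^2)=1+t^2+t^4$, as required.

\smallskip\noindent\emph{Step 3: a compactification of $U/H$.}
Let $Y$ be the blow-up of $\PP^2$ in $S$, with exceptional curves $E_x$. Then $Y\setminus U$ is a union of copies of $\PP^1_\kk$ meeting at $\kk$-points. Let $y$ be a geometric point of $Y\setminus U$.

If $y$ lies on no $E_x$, then $H_y$ fixes pointwise the unique mirror through $y$. If $y\in E_x$ is not a $\kk$-point, then $H_y$ fixes $E_x$ pointwise, since an element which is not scalar on $T_x\PP^2$ has only $\kk$-rational eigenlines. In both cases $Y/H$ is smooth at the image of $y$.

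If $y\in E_x(\kk)$, then $H_y$ preserves the line $T_yE_x\subset T_yY$. By Maschke's theorem it acts diagonally in suitable formal coordinates over $\kk$. The image of $y$ is thus at worst a split toric singularity, whose minimal resolution is a chain of copies of $\PP^1_\kk$ meeting at $\kk$-points \cite[Section 2.6]{Fulton}.

Let $X$ be the minimal resolution of $Y/H$. By the above, the boundary $X\setminus(U/H)$ is cut into $\kk$-points and copies of $\PP^1_\kk$ punctured at $\kk$-points. Its class lies in $\ZZ[\LL]$, and its geometric components are defined over $\kk$.

\smallskip\noindent\emph{Step 4: $\{X\}\in\ZZ[\LL]$.}
The surface $X$ has a $\kk$-point because $U$ has one. Since $X_{\kb}$ is unirational, it is rational by Castelnuovo's theorem, and so $\Pic X_{\kb}$ is torsion free. Let $\pi\colon U\to U/H$ be the quotient map. The group $\Pic U_{\kb}$ is generated by the class of a $\kk$-line $\ell_0$. For any divisor $D$ on $X_{\kb}$ we therefore have, on $(U/H)_{\kb}$,
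\[
|H|\,D=\pi_*\pi^*D\sim m\,\pi_*\ell_0\qquad\text{for some } m\in\ZZ .
\]
The boundary components are defined over $\kk$, so $|H|\,D$ is linearly equivalent on $X_{\kb}$ to a divisor defined over $\kk$. As there is no torsion, the class of $D$ is Galois invariant. Lemma \ref{lem-surface} gives $\{X\}\in\ZZ[\LL]$, and subtracting the boundary gives $\{U/H\}\in\ZZ[\LL]$.
\end{proof}

\section{The Heisenberg group $H_p$}\label{sec-heis}

Let $p$ be a prime and let $\kk$ be any field containing a primitive $p$-th root of unity $\zeta$. The group $H_p$ consists of the matrices
\[
M(a,b,c)=\begin{pmatrix}1&a&b\\0&1&c\\0&0&1\end{pmatrix},\qquad a,b,c\in\Fp .
\]
It acts faithfully on $V=\kk^p$, with coordinates indexed by $i\in\Fp$, by the rule
\[
\bigl(M(a,b,c)\,x\bigr)_i=\zeta^{\,b+ci}\,x_{i+a}.
\]
The elements $M(0,b,0)$ act as scalars. The quotient of $H_p$ by them is $A_p=\gen\sigma\times\gen\tau\cong(\ZZ/p\ZZ)^2$, and it acts on $\PP^{p-1}=\PP(V)$ by
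\[
\sigma[x_i]=[x_{i+1}],\qquad \tau[x_i]=[\zeta^ix_i].
\]
Since $\zeta\in\kk$, formula (\ref{eq-cyclic}) gives $\{\B\gen\sigma\}=\{\B\gen\tau\}=1$.

\begin{claim}
$\{[\PP^{p-1}/A_p]\}=\{[\PP^{p-1}/\gen\sigma]\}$ in $\Kst$.
\end{claim}

\noindent
The main theorem follows at once.

\begin{teo}\label{thm-heis}
Let $p$ be a prime and let $\kk$ be a field containing a primitive $p$-th root of unity. Then $\{\B H_p\}=1$ in $\Kst$, hence in $\Khat$. In particular, if $\operatorname{char}\kk=0$, the Ekedahl invariants of $H_p$ are trivial.
\end{teo}

\begin{proof}
Apply Lemma \ref{lem-proj} twice: to $H_p$ with $K=\{M(0,b,0)\}$, and to the group $\gen\sigma\subset\GL(V)$ of cyclic shifts with $K=1$. Together with the claim, this gives
\[
\{\PP^{p-1}\}\{\B H_p\}=\{[\PP^{p-1}/A_p]\}=\{[\PP^{p-1}/\gen\sigma]\}=\{\PP^{p-1}\}\{\B\gen\sigma\}=\{\PP^{p-1}\}.
\]
Divide by the invertible element $\{\PP^{p-1}\}$.
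\end{proof}

\subsection{Proof of the claim}

For a non-empty subset $I\subseteq\Fp$, let $T_I\subset\PP^{p-1}$ be the locus where $x_i\neq0$ exactly for $i\in I$. Under coordinatewise multiplication it is a split torus, $T_I=\Gm^I/\Gm\cong\Gm^{|I|-1}$. The element $\tau$ acts on $T_I$ as the translation by $[\zeta^i]_{i\in I}$, and $\sigma$ maps $T_I$ onto $T_{I-1}$.

Thus $\PP^{p-1}$ is stratified by the following $A_p$-stable locally closed subsets: the open torus $T=T_{\Fp}$, and the sets
\[
Z_I=\bigcup_{j\in\Fp}T_{I+j},
\]
where $I$ runs over the non-empty proper subsets of $\Fp$ up to translation. We compare the two quotients on each stratum.

\begin{pro}\label{pro-open}
$[T/A_p]\cong[T/\gen\sigma]$.
\end{pro}

\begin{proof}
The shift $\sigma$ is an automorphism of the commutative group $T$. Hence
\[
\delta\colon T\to T,\qquad \delta(x)=\sigma(x)\,x^{-1}=[x_{i+1}/x_i],
\]
is a homomorphism which commutes with $\sigma$. A point $x$, with values in any $\kk$-algebra, lies in $\ker\delta$ exactly when all the ratios $x_{i+1}/x_i$ have a common value $\lambda$. This means that $x=[1:\lambda:\dots:\lambda^{p-1}]$ with $\lambda^p=1$. So $\ker\delta$ is the group of order $p$ generated by $[\zeta^i]$, and its action on $T$ by translations is the action of $\gen\tau$.

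Having finite kernel, $\delta$ is surjective. It therefore induces a $\sigma$-equivariant isomorphism $T/\gen\tau\cong T$. Since $\gen\tau$ acts freely on $T$, fact (A) gives
\[
[T/A_p]\cong[(T/\gen\tau)/\gen\sigma]\cong[T/\gen\sigma].\qedhere
\]
\end{proof}

\begin{pro}\label{pro-boundary}
If $\emptyset\neq I\subsetneq\Fp$, then $\{[Z_I/A_p]\}=\{[Z_I/\gen\sigma]\}$.
\end{pro}

\begin{proof}
Because $p$ is prime, the $p$ translates of $I$ are distinct. So $Z_I$ is a disjoint union of $p$ tori, which $\gen\sigma$ permutes simply transitively and each of which $\tau$ preserves. By (B),
\[
[Z_I/\gen\sigma]\cong T_I,\qquad [Z_I/A_p]\cong[T_I/\gen\tau].
\]
The action of $\tau$ is a translation, so it commutes with the action of $T_I$ on itself. Hence $[T_I/\gen\tau]\to\B\gen\tau$ is a $T_I$-torsor, and (C) gives
\[
\{[T_I/\gen\tau]\}=\{T_I\}\{\B\gen\tau\}=\{T_I\}.\qedhere
\]
\end{proof}

\noindent
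Summing Propositions \ref{pro-open} and \ref{pro-boundary} over the strata proves the claim, and with it Theorem \ref{thm-heis}.\qed

\end{document}
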